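\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title[Hybrid curves: a short proof]{The bilinear Hilbert transform and maximal function along hybrid curves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaitan and Lie proved that the bilinear Hilbert transform and the bilinear maximal function along $\gamma(t)=at+bt^\alpha$, with $a\neq-1$ and $\alpha\neq1,2$, map $L^p\times L^q$ into $L^r$ for $r>2/3$. We give a short proof. Besides textbook tools, it quotes only the theory of the straight line. The curvature is handled by one $TT^*$ estimate, uniform in the scale, and one inequality for positive averages. An epilogue determines which end-point exponents are admissible.
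\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Hybrid curves: context}

Let\footnote{For $t<0$, the power $t^\alpha$ may be read as $|t|^\alpha$ or as $-|t|^\alpha$. Everything below holds for either choice.} $\gamma(t)=at+bt^\alpha$. This paper is about the operators
\begin{align*}
H_{a,b}^\alpha(f,g)(x)&:=\mathrm{p.v.}\int_\R f(x-t)\,g(x+\gamma(t))\,\frac{dt}{t},\\
M_{a,b}^\alpha(f,g)(x)&:=\sup_{s>0}\frac1{2s}\int_{-s}^{s}|f(x-t)\,g(x+\gamma(t))|\,dt .
\end{align*}
Their theory has three parts.
\begin{itemize}
\item (A) \emph{Zero curvature}, $b=0$. The bounds for $r>2/3$ are due to Lacey and Thiele \cite{LT97,LT99} and to Lacey \cite{Lac00}. The first of these results was extended to symbols singular along a line in \cite{GN01,MTT02}.
\item (B) \emph{Non-zero curvature}, $a=0$. This case was opened by Li \cite{Li13} and developed in \cite{Lie15,LX16,Lie18,GL20}. Related two-dimensional smoothing inequalities are proved in \cite{CDR21,HL24}.
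\item (C) \emph{Hybrid curves}, $ab\ne0$. Now $\gamma$ is close to a line at one end of the range of scales and close to a monomial at the other. Gaitan and Lie \cite{GL25} treated all $\alpha\ne1,2$. The resonant case $\alpha=2$ is the subject of the recent preprints of Lie \cite{Lie26} and Liu \cite{Liu26}.
\end{itemize}
As far as we know, \cite{GL25} contains the only proof for (C) with $\alpha\neq2$. Our aim is to replace it by a short one that does not quote (B). Since (A) is a special case of the theorem, we take it as known, as \cite{GL25} does.

\subsection{Outline of the approach}

We keep the general plan of \cite{Li13,Lie15,GL25}: decompose $t$ dyadically, isolate the frequencies where the phase is stationary and of size $2^m$, prove decay in $m$ on $L^2\times L^2$, and interpolate. The simplifications are the following.
\begin{itemize}
\item \textsf{[Decay]} In \cite{GL25} a gain $2^{-m/24}$ comes from Gabor frames, a sparse--uniform dichotomy and a combinatorial analysis of correlation sets. We obtain $2^{-m/6}$ by expanding one square. Its off-diagonal part is treated by Li's reduction \cite{Li13} to an operator of H\"ormander type \cite{Hor73}, which is also used at the flat scales of the parabola in \cite[\S3]{Lie26} and \cite[\S6]{Liu26}. By itself, that reduction loses its force at strongly curved scales. The new point is to cut $\hat f$ into intervals on which the symbol does not oscillate, and to use the $L^\infty$ norm of the dual function near the diagonal only. This makes the estimate uniform in the scale. In the strongly curved limit the computation resembles that of Stein and Wainger \cite{SW01}.
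\item \textsf{[Summation over scales]} The discrete model sums, exceptional sets and shifted square functions of \cite{GL25} are replaced by a vector-valued inequality for positive averages, with no loss in $m$. For $r\le1$ it rests on Burkholder's concave function inequality \cite{Bur73}. Liu \cite[Lemmas 2.1 and 2.2]{Liu26} uses the same device at the flat scales of the parabola. With longer averaging intervals it covers the curved scales too.
\item \textsf{[The remainder]} The low oscillatory and non-stationary components are never separated. At each scale they add up to one Schwartz symbol.
\end{itemize}

\subsection{Main results}

Throughout, $\frac1r=\frac1p+\frac1q$, and implicit constants may depend on $a,b,\alpha,p,q$. The two theorems below are Theorems 1.1 and 1.2 of \cite{GL25}.

\begin{theorem}\label{main1}
Let $a\in\R\setminus\{-1\}$, $b\in\R$ and $\alpha\in(0,\infty)\setminus\{1,2\}$. If $1<p,q<\infty$ and $r>\frac23$, then for all Schwartz functions $f,g$,
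\begin{equation}\label{Hbound}
\|H_{a,b}^\alpha(f,g)\|_r\lesssim\|f\|_p\|g\|_q .
\end{equation}
If $a\neq0$, this also holds for $p=\infty$, $1<q<\infty$.
\end{theorem}

\begin{theorem}\label{main2}
Let $a,b,\alpha$ be as above. If $1<p,q\le\infty$ and $r>\frac23$, then
\begin{equation}\label{Mbound}
\|M_{a,b}^\alpha(f,g)\|_r\lesssim\|f\|_p\|g\|_q .
\end{equation}
\end{theorem}

\begin{observation}[\textsf{End-points}]
The statements in \cite{GL25} are written with $p,q\ge1$, while the central estimate there, Theorem 4.1, has $1<p,q<\infty$. We show in Section \ref{epilogue} that for $b\neq0$ the inequalities are false at every end-point omitted above.
\end{observation}

\begin{remark}[\textsf{Role of the hypotheses}]
The conditions $\alpha\ne2$ and $r>\frac23$ are each used only for $a\neq0$: the first in \eqref{flatder}, the second when quoting Theorems \ref{MTT} and \ref{Lacey}. So for $a=0$ the proof gives all $\alpha\neq1$ and all $1<p,q<\infty$, which includes the monomial case of \cite{Li13,LX16}. It also shows that \eqref{Mbound} holds for every pair $1<p,q<\infty$ for which it holds with $b=0$. For $a=1$, the preprint \cite{AG26} supplies all such pairs.
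\end{remark}

\section{Prologue: the zero curvature input and classical tools}

We write $\hat f(\xi)=\int f(x)e^{-ix\xi}dx$, and $\psi(D)$ for the Fourier multiplier with symbol $\psi$. The bilinear operator with symbol $\sigma$ is
\[
(f,g)\longmapsto(2\pi)^{-2}\iint\sigma(\xi,\eta)\hat f(\xi)\hat g(\eta)e^{ix(\xi+\eta)}\,d\xi\,d\eta .
\]
We denote the Hardy--Littlewood maximal operator by $\M$, and put $\|(F_j)\|_{p,2}:=\|(\sum_j|F_j|^2)^{1/2}\|_p$.

These are the two results that we quote from (A).

\begin{theorem}[{\cite[Theorem 1.1]{MTT02}}]\label{MTT}
Let $a\ne0,-1$, and suppose that $|\partial^\nu\sigma(\xi,\eta)|\le C_\nu|\xi-a\eta|^{-|\nu|}$ for all multi-indices $\nu$. If $1<p,q<\infty$ and $r>\frac23$, the operator with symbol $\sigma$ maps $L^p\times L^q$ into $L^r$, with a bound depending only on $a,p,q$ and the $C_\nu$.
\end{theorem}

\begin{theorem}[\cite{Lac00}]\label{Lacey}
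If $a\neq-1$, $1<p,q<\infty$ and $r>\frac23$, then $M^\alpha_{a,0}$ maps $L^p\times L^q$ into $L^r$.
\end{theorem}

For $a=0$ the latter follows from $M^\alpha_{0,0}(f,g)\le|g|\,\M f$. The case $b=0$ of Theorems \ref{main1} and \ref{main2} is classical, so \emph{we assume from now on that $b\neq0$}.

We also use the method of stationary phase \cite[\S7.7]{Hor83}, Mikhlin's theorem, and the following facts from \cite{Gra14a,Gra14b}.
\begin{itemize}
\item[(F1)] \emph{Fefferman--Stein and Littlewood--Paley.} Let $1<p<\infty$. Then $\|(\M F_j)\|_{p,2}\lesssim\|(F_j)\|_{p,2}$. If $\psi\in C_c^\infty(\R\setminus\{0\})$ and $(N_j)$ is lacunary, then $\|(\psi(D/N_j)f)\|_{p,2}\lesssim\|f\|_p$, with a constant depending on $(N_j)$ only through its lacunarity ratio.
\item[(F2)] \emph{The converse inequality} \cite[\S2.2]{Gra14b}. Let $0<r<\infty$ and $c>0$. If finitely many Schwartz functions $F_k$ have spectra in $\{|\xi|\approx2^{ck}\}$, then $\|\sum F_k\|_r\lesssim\|(F_k)\|_{r,2}$.
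\item[(F3)] \emph{Bilinear Riesz--Thorin} \cite[\S7.2]{Gra14b}. The logarithm of the $L^p\times L^q\to L^r$ norm of a bilinear operator is convex in $(\frac1p,\frac1q)\in(0,1]^2$. Exponents $r<1$ are allowed.
\end{itemize}

Finally, let $I,J$ be intervals with $0\notin J$ and $|1+\gamma'|\ge c>0$ on $J$. The map $(x,t)\mapsto(x-t,x+\gamma(t))$ is injective on $I\times J$, with Jacobian $|1+\gamma'(t)|$. Hence
\begin{equation}\label{jac}
\int_I\int_J|f(x-t)g(x+\gamma(t))|\,dt\,dx\le c^{-1}\|f\|_{L^1(I-J)}\|g\|_{L^1(I+\gamma(J))}.
\end{equation}

\section{The initial decomposition: stationary, smooth and non-singular terms}

\subsection{The scales}

Fix an even $\phi\in C_c^\infty(\R)$ with $\phi\ge0$, supported in $\{\frac12\le|t|\le2\}$, such that $\sum_{j\in\Z}\phi(2^{-j}t)=1$ for $t\ne0$. Let $\rho(t)$ be either $\phi(t)/t$ or $\phi(t)$, and set
\[
T_j(f,g)(x):=\int f(x-2^jt)\,g(x+\gamma(2^jt))\,\rho(t)\,dt .
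\]
With the first choice, $H_{a,b}^\alpha=\sum_jT_j$. With the second, $M_{a,b}^\alpha(f,g)\le2\sup_jT_j(|f|,|g|)$. By Fatou's lemma we may restrict $j$ to a finite set, on which no estimate will depend.

Let $j_0$ be a large constant depending on $a,b,\alpha$ and $\phi$. The scales $|j|<j_0$ form the \emph{non-singular term}. For $|j|\ge j_0$, one of $2^j$ and $2^{\alpha j}$ is much larger than the other. Since $a\neq-1$, it follows that for $2^{j-1}\le|t|\le2^{j+1}$,
\begin{equation}\label{sizes}
|\gamma(t)|\lesssim2^j|\gamma'(t)|\approx|a|2^j+2^{\alpha j},\qquad
2^j|1+\gamma'(t)|\approx L_j:=\max(2^j,2^{\alpha j}).
\end{equation}

\subsection{The frequencies}

The symbol of $T_j$ is $\mm(u,v)$, where
\[
u=2^j(\xi-a\eta),\qquad v=2^{\alpha j}\eta,\qquad
\mm(u,v):=\int e^{-iut+ibvt^\alpha}\rho(t)\,dt .
\]
Choose $C_0$ such that $2/C_0\le|b|\alpha|t|^{\alpha-1}\le C_0/2$ for $\frac12\le|t|\le2$. Outside the cone
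\[
\mathcal C:=\{|v|/C_0\le|u|\le C_0|v|\}
\]
the $t$-derivative of the phase has size $\gtrsim|u|+|v|$. So $\mm$ and all its derivatives decay rapidly there.

We have $2^j\xi=u+A_jv$ with $A_j:=a2^{(1-\alpha)j}$. For $j_0$ large, each $|j|\ge j_0$ is either
\[
\text{\emph{flat}: }\ |A_j|\ge2C_0,\qquad\text{or}\qquad\text{\emph{curved}: }\ |A_j|\le1/(2C_0).
\]
In both cases
\begin{equation}\label{cone}
\frac1{4C_0}\le\frac{|u+A_jv|}{(1+|A_j|)|v|}\le2C_0\qquad\text{on }\mathcal C\setminus\{0\}.
\end{equation}
Take $\psi\in C_c^\infty(\R\setminus\{0\})$ with $\psi(s)=1$ for $1/(8C_0)\le|s|\le4C_0$. For $m\ge1$ put
\[
P_{j,m}:=\psi\big(D/(2^mN_j)\big),\qquad Q_{j,m}:=\phi(2^{\alpha j-m}D),
\]
where $N_j:=2^{-j}(1+|A_j|)=2^{-j}+|a|2^{-\alpha j}$ is a lacunary sequence. For $|j|\ge j_0$ define $R_j$ by
\begin{equation}\label{dec}
T_j(f,g)=\sum_{m\ge1}T_j(P_{j,m}f,Q_{j,m}g)+R_j(f,g).
\end{equation}
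The sum over $m$ gives the \emph{stationary term}, and the $R_j$ give the \emph{smooth term}.

\begin{lemma}\label{schwartz}
The symbol of $R_j$ is $\mu_j(u,v)$, where the $\mu_j$ form a bounded subset of $\mathcal S(\R^2)$ and $\mu_j(0,0)=\int\rho$.
\end{lemma}

\begin{proof}
We have $\mu_j=(1-\Theta_j)\mm$, with
\[
\Theta_j(u,v):=\sum_{m\ge1}\phi\Big(\frac v{2^m}\Big)\psi\Big(\frac{u+A_jv}{2^m(1+|A_j|)}\Big).
\]
Each derivative of $\Theta_j$ is bounded uniformly in $j$, and $\Theta_j(0,0)=0$. By \eqref{cone}, $\Theta_j=1$ on $\mathcal C\cap\{|v|\ge2\}$. The rest of $\mathcal C$ is bounded, and off $\mathcal C$ all derivatives of $\mm$ decay rapidly.
\end{proof}

\section{The analysis of the stationary term}

\subsection{The key estimates}

In this section all scales satisfy $|j|\ge j_0$. Put
\[
S_m(f,g):=\sum_j|T_j(P_{j,m}f,Q_{j,m}g)| .
\]

\begin{theorem}\label{stat}
For all $1<p,q<\infty$ there is $\delta>0$ such that $\|S_m(f,g)\|_r\lesssim2^{-\delta m}\|f\|_p\|g\|_q$. Consequently $\|\sum_{m\geq1}S_m(f,g)\|_r\lesssim\|f\|_p\|g\|_q$.
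\end{theorem}

This follows from two propositions. The second concerns the positive averages
\[
T_j^+(F,G)(x):=\int_{1/2\le|t|\le2}|F(x-2^jt)\,G(x+\gamma(2^jt))|\,dt .
\]

\begin{proposition}\label{decay}
Uniformly in $j$, we have $\|T_j(f,Q_{j,m}g)\|_1\lesssim2^{-m/6}\|f\|_2\|g\|_2$.
\end{proposition}

\begin{proposition}\label{positive}
Let $1<p,q<\infty$. If $p,q\ge2$, or if $r\le1$, then
\[
\Big\|\sum_jT_j^+(F_j,G_j)\Big\|_r\lesssim\|(F_j)\|_{p,2}\|(G_j)\|_{q,2}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{stat}]
In Proposition \ref{decay} we may replace $\hat g$ by its restriction to the support of the symbol of $Q_{j,m}$. Summing in $j$ by Cauchy--Schwarz and Plancherel gives the theorem for $p=q=2$, with $\delta=\frac16$. By Proposition \ref{positive} and (F1), $S_m$ is bounded uniformly in $m$ in two regions of exponents $(\frac1p,\frac1q)$, whose convex hull is $(0,1)^2$.

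Now apply (F3) to the bilinear operators $\sum_jc_j(x)T_j(P_{j,m}f,Q_{j,m}g)(x)$, for arbitrary measurable $|c_j|\le1$. We first get uniform bounds in all of $(0,1)^2$. We then get decay, because each point of this square is interior to a segment joining $(\frac12,\frac12)$ to a point of the square. Finally, sum in $m$ using the subadditivity of $\|\cdot\|_r^{\min(r,1)}$.
\end{proof}

\subsection{The $L^2\times L^2\to L^1$ decay: Proof of Proposition \ref{decay}}

Let $\lambda=2^m$, $\kappa=2^j/L_j$ and $\e=2^{\alpha j}/L_j$. One of $\kappa,\e$ equals $1$, and the other is small. After a dilation by $L_j$, our operator is $T(f,Qg)$, where
\[
T(f,g)(x)=\int f(x-\kappa t)\,g(x+a\kappa t+b\e t^\alpha)\rho(t)\,dt,\qquad Q=\phi(\e D/\lambda).
\]
Its symbol is $\mm(u,v)\phi(v/\lambda)$, where now $u=\kappa(\xi-a\eta)$ and $v=\e\eta$. In terms of $\xi$ and $\tau:=\xi+\eta$,
\[
(u,v)=\xi X+\tau Y,\qquad X:=(\kappa(1+a),-\e),\quad Y:=(-\kappa a,\e).
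\]
Note that $|X|\approx1$. Steps I--III prove that
\begin{equation}\label{tri}
\Big|\iint\hat f(\xi)\hat g(\eta)\hat h(-\xi-\eta)\,\sigma(\xi,\eta)\,d\xi\,d\eta\Big|
\lesssim\lambda^{-1/6}\|f\|_2\|g\|_2\big(\|h\|_2+\|h\|_\infty\big)
\end{equation}
for $\sigma=\mm(u,v)\phi(v/\lambda)$. Step IV removes the norm $\|h\|_2$.

\step{Step I: The phase.}
Fix the signs of $t$ and $v$. For exactly one sign of $u$, the phase $-ut+bvt^\alpha$ has a critical point $t_c$. It is unique and non-degenerate, and $|t_c|=|u/(\alpha bv)|^{1/(\alpha-1)}$. The critical value is $-(1-\frac1\alpha)ut_c$, that is,
\[
\Phi(u,v)=c\,|u|^\beta|v|^{1-\beta},\qquad\beta:=\frac\alpha{\alpha-1}\notin\{0,1\},\quad c\ne0 .
\]
By stationary phase, $\mm(u,v)\phi(v/\lambda)$ is the sum of an error $O((\lambda+|u|+|v|)^{-3/2})$ and four symbols
\begin{equation}\label{mainsym}
\sigma=\lambda^{-1/2}\,(e^{i\lambda\Phi}\chi)(u/\lambda,v/\lambda).
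\end{equation}
Here $\chi$ is smooth and supported in the interior of a compact rectangle $\mathcal R$ that does not meet the axes. Neither $\chi$ nor $\mathcal R$ depends on $j$ or $m$.

For fixed $\tau$, the error has $L^2(d\xi)$ norm $O(\lambda^{-1})$, because $|X|\approx1$. By Cauchy--Schwarz it contributes $O(\lambda^{-1}\|f\|_2\|g\|_2\|h\|_2)$ to \eqref{tri}. So let $\sigma$ be as in \eqref{mainsym}. Writing $\partial_X,\partial_Y$ for directional derivatives, we claim that we may assume
\begin{equation}\label{nondeg}
|Y|\approx1\qquad\text{and}\qquad|\partial_u\partial_X\partial_Y\Phi|\gtrsim1\ \text{ on }\mathcal R .
\end{equation}
There are three cases. In each we take $j_0$ large enough.
\begin{itemize}
\item If $\kappa=1$ and $a\neq0$, then $\partial_X\partial_Y=-a(1+a)\partial_u^2+O(\e)$, and
\begin{equation}\label{flatder}
|\partial_u^3\Phi|\approx|\beta(\beta-1)(\beta-2)|\neq0,
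\end{equation}
because $\alpha\ne2$ means $\beta\ne2$.
\item If $\e=1$, then $\partial_X\partial_Y=-\partial_v^2+O(\kappa)$, and $|\partial_u\partial_v^2\Phi|\approx\beta^2|\beta-1|\ne0$.
\item If $\kappa=1$ and $a=0$, exchange $f$ and $g$ in \eqref{tri}. This exchanges $\kappa$ with $\e$ and $\beta$ with $1-\beta$, and leads to the second case.
\end{itemize}

Cut $\R$ into the intervals $\omega_k=[\xi_k,\xi_{k+1})$, where $\xi_k=k/\kappa$, and set
\[
V_k(\eta):=\int_{\omega_k}\hat f(\xi)\hat h(-\xi-\eta)\sigma(\xi,\eta)\,d\xi .
\]
The left side of \eqref{tri} is at most $\|\hat g\|_2\|\sum_kV_k\|_2$. We expand $\|\sum_kV_k\|_2^2$ and split the sum at $|k-k'|=K:=\lceil\lambda^{2/3}\rceil$.

\step{Step II: Near the diagonal.}
For $s\in\omega_k$ let $W_s(\eta):=\int_s^{\xi_{k+1}}\hat f(\xi)\hat h(-\xi-\eta)\,d\xi$. Up to a constant and a reflection, this is the Fourier transform of $h\cdot\one_{[s,\xi_{k+1})}(D)f$. Hence $\|W_s\|_2\lesssim\|h\|_\infty\|\hat f\|_{L^2(\omega_k)}$. By the fundamental theorem of calculus,
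\[
V_k(\eta)=\sigma(\xi_k,\eta)W_{\xi_k}(\eta)+\int_{\omega_k}\partial_\xi\sigma(s,\eta)\,W_s(\eta)\,ds .
\]
Since $|\sigma|\lesssim\lambda^{-1/2}$, $|\partial_\xi\sigma|\lesssim\kappa\lambda^{-1/2}$ and $|\omega_k|=1/\kappa$, we get $\|V_k\|_2\lesssim\lambda^{-1/2}\|h\|_\infty\|\hat f\|_{L^2(\omega_k)}$. Therefore
\begin{equation}\label{near}
\sum_{|k-k'|\le K}|\langle V_{k'},V_k\rangle|\le(2K+1)\sum_k\|V_k\|_2^2\lesssim K\lambda^{-1}\|f\|_2^2\|h\|_\infty^2 .
\end{equation}

\step{Step III: Away from the diagonal.}
Let $F_\zeta(\xi):=\hat f(\xi+\zeta)\overline{\hat f(\xi)}$ if $\xi$ and $\xi+\zeta$ lie in intervals whose indices differ by more than $K$, and $F_\zeta(\xi):=0$ otherwise. Let $H_\zeta(\tau):=\hat h(-\tau-\zeta)\overline{\hat h(-\tau)}$. Then
\begin{equation}\label{expand}
\sum_{|k-k'|>K}\langle V_{k'},V_k\rangle
=\int_{|\kappa\zeta|\ge K}\Big(\iint F_\zeta(\xi)H_\zeta(\tau)\,\mathcal K_\zeta(\xi,\tau)\,d\xi\,d\tau\Big)d\zeta,
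\end{equation}
where $\mathcal K_\zeta(\xi,\tau):=\sigma(\xi+\zeta,\tau-\xi)\overline{\sigma(\xi,\tau-\xi)}$.

We claim that the operator with kernel $\mathcal K_\zeta$ has norm $O(|w|^{-1/2})$ on $L^2(\R)$, where $w:=\kappa\zeta$. By scaling, it has the same norm as the operator $Z$ with kernel
\[
\lambda\mathcal K_\zeta(\lambda x,\lambda y)=e^{iw\Psi(x,y)}B(x,y),
\]
where, for $z=xX+yY$ and $\theta=(w/\lambda,0)$,
\[
\Psi(x,y)=\int_0^1\partial_u\Phi(z+s\theta)\,ds,\qquad B(x,y)=\chi(z+\theta)\overline{\chi(z)} .
\]
The amplitude $B$ is supported in the interior of the convex set $\Omega:=\{(x,y):z,\,z+\theta\in\mathcal R\}$. On $\Omega$, all derivatives of $\Psi$ and $B$ are uniformly bounded. By \eqref{nondeg}, the slices $\{y:(x,y)\in\Omega\}$ have length $O(1)$, and $\partial_x\partial_y\Psi$ has constant sign and size $\gtrsim1$ on $\Omega$. The kernel of $ZZ^*$ is
\[
\int e^{iw(\Psi(x,y)-\Psi(x',y))}B(x,y)\overline{B(x',y)}\,dy .
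\]
By convexity, on the support of the integrand $\Psi(x,y)-\Psi(x',y)$ has first $y$-derivative of size $\gtrsim|x-x'|$, and higher $y$-derivatives $O(|x-x'|)$. Two integrations by parts bound this kernel by $C(1+|w||x-x'|)^{-2}$. Schur's test gives $\|Z\|^2\lesssim|w|^{-1}$, as claimed.

Now $\int\|F_\zeta\|_2^2\,d\zeta\le\|\hat f\|_2^4$ and $\int\|H_\zeta\|_2^2\,d\zeta=\|\hat h\|_2^4$. So \eqref{expand} is bounded by
\[
CK^{-1/2}\int\|F_\zeta\|_2\|H_\zeta\|_2\,d\zeta\lesssim K^{-1/2}\|f\|_2^2\|h\|_2^2 .
\]
Since $K\lambda^{-1}\approx K^{-1/2}\approx\lambda^{-1/3}$, this and \eqref{near} prove \eqref{tri}.

\step{Step IV: Localization.}
Let $I$ be a unit interval. Taking $|h|\le\one_I$ in \eqref{tri} gives
\[
\|T(f,Qg)\|_{L^1(I)}\lesssim\lambda^{-1/6}\|f\|_2\|g\|_2 .
\]
As $\kappa,\e\le1$, the values of $T(F,G)$ on $I$ depend only on those of $F,G$ on a fixed dilate $I^*$ of $I$, and $\|T(F,G)\|_{L^1(I)}\lesssim\|F\|_{L^2(I^*)}\|G\|_{L^2(I^*)}$. Replace $f$ by $f\one_{I^*}$ and write $g=g\one_{2I^*}+g_1$. The kernel of $Q$ is a Schwartz bump of width $\e/\lambda\le1/\lambda$, so $|Qg_1|\lesssim\lambda^{-1}\M g$ on $I^*$. Thus
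\[
\|T(f,Qg)\|_{L^1(I)}\lesssim\lambda^{-1/6}\|f\|_{L^2(I^*)}\|\M g\|_{L^2(2I^*)}.
\]
Summing over a partition of $\R$ into unit intervals, by Cauchy--Schwarz, completes the proof. \qed

\subsection{The positive averages: Proof of Proposition \ref{positive}}\

\step{Case 1: $p,q\ge2$.}
By Cauchy--Schwarz,
\[
\sum_jT_j^+(F_j,G_j)\le\Big(\sum_jT_j^+(|F_j|^2,1)\Big)^{1/2}\Big(\sum_jT_j^+(1,|G_j|^2)\Big)^{1/2}.
\]
By \eqref{sizes}, each of $T_j^+(F,1)$ and $T_j^+(1,F)$ is at most a constant times a centered average of $|F|$, whose radius depends only on $j$. So for $w\ge0$,
\[
\int w\sum_jT_j^+(|F_j|^2,1)\lesssim\int\M w\sum_j|F_j|^2\lesssim\|w\|_{(p/2)'}\|(F_j)\|_{p,2}^2 ,
\]
and likewise for $G_j$. Duality and H\"older's inequality finish this case.

\step{Case 2: $r\le1$.}
Let $E_j$ denote averaging over the dyadic intervals with length in $(L_j/2,L_j]$, and let $U_j:=T_j^+(F_j,G_j)$. For such an interval $I$, \eqref{jac} and \eqref{sizes} give $\int_IU_j\lesssim L_j^{-1}\|F_j\|_{L^1(CI)}\|G_j\|_{L^1(CI)}$. Hence $E_jU_j\lesssim\M F_j\,\M G_j$. By Cauchy--Schwarz, H\"older and (F1), the function $W:=\sum_jE_jU_j$ satisfies
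\[
\|W\|_r\lesssim\|(F_j)\|_{p,2}\|(G_j)\|_{q,2}.
\]
It remains to prove Burkholder's inequality $\|U\|_r\le r^{-1}\|W\|_r$ for $U:=\sum_jU_j$.

Put $W_j:=\sum_{i\ge j}E_iU_i\le W$. Since $L_j$ increases with $j$, we have $E_jW_j=W_j$. Also $U_j=0$ almost everywhere on $\{W_j=0\}$, so we omit that set from the $j$th integrals below. By the concavity of $s\mapsto s^r$,
\[
\int UW^{r-1}\le\sum_j\int U_jW_j^{r-1}=\sum_j\int(W_j-W_{j+1})W_j^{r-1}\le\frac1r\int W^r .
\]
H\"older's inequality now gives $\int U^r\le(\int UW^{r-1})^r(\int W^r)^{1-r}\le r^{-r}\int W^r$. \qed

\section{The analysis of the smooth term}

In this section $\rho(t)=\phi(t)/t$, so that $\mu_j(0,0)=0$.

\begin{theorem}\label{smooth}
If $1<p,q<\infty$ and $r>\frac23$, then $\|\sum_{|j|\ge j_0}R_j(f,g)\|_r\lesssim\|f\|_p\|g\|_q$.
\end{theorem}

Let $\nu_j$ lie in a bounded subset of $\mathcal S(\R^2)$, with $\nu_j(0,0)=0$. We will use that any finite sum $\sigma(\xi,\eta)=\sum_j\nu_j(2^j\xi,2^{\alpha j}\eta)$ satisfies
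\begin{equation}\label{mikhlin}
|\partial_\xi^n\partial_\eta^{n'}\sigma|\lesssim_{n,n'}d^{-n-\alpha n'},\qquad d:=|\xi|+|\eta|^{1/\alpha}.
\end{equation}
Indeed, the derivative of the $j$th term is $O(2^{j(n+\alpha n')}(1+2^jd)^{-N})$ for every $N$. When $n=n'=0$, the term is also $O((2^jd)^{\min(1,\alpha)})$.

\subsection{The flat scales}

These occur only if $a\ne0$, and for them $2^{\alpha j}\lesssim2^j$. The symbol $\sum_{j\text{ flat}}\mu_j(2^j(\xi-a\eta),2^{\alpha j}\eta)$ is bounded, by \eqref{mikhlin}. Its derivatives of order $n\ge1$ are at most
\[
C_n\sum_j2^{jn}(1+2^j|\xi-a\eta|)^{-n-1}\lesssim_n|\xi-a\eta|^{-n}.
\]
So Theorem \ref{MTT} applies.

\subsection{The curved scales}

Here $|A_j|\le1$, so the functions $\nu_j(s,v):=\mu_j(s-A_jv,v)$ are bounded in $\mathcal S(\R^2)$, and $R_j$ has symbol $\nu_j(2^j\xi,2^{\alpha j}\eta)$. The following paraproduct estimate therefore completes the proof of Theorem \ref{smooth}.

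\begin{lemma}
The operator $\Pi$ with a symbol $\sigma$ as in \eqref{mikhlin} maps $L^p\times L^q$ into $L^r$ for all $1<p,q<\infty$.
\end{lemma}

\begin{proof}
By density we may take $\hat f,\hat g\in C_c^\infty(\R\setminus\{0\})$, so that all sums below are finite. Let $f_k:=\phi(2^{-k}D)f$ and $g_l:=\phi(2^{-l}|D|^{1/\alpha})g$. By Mikhlin's theorem, $f^\flat:=\sigma(D,0)f$ and $g^\flat:=\sigma(0,D)g$ satisfy $\|f^\flat\|_p\lesssim\|f\|_p$ and $\|g^\flat\|_q\lesssim\|g\|_q$.

Rescale the region $|\xi|\approx2^k$, $|\eta|\approx2^{\alpha l}$ to unit size. If $k\ge l$, then by \eqref{mikhlin} the function $\sigma(\xi,\eta)-\sigma(\xi,0)$ becomes $O(2^{-\alpha(k-l)})$ in every $C^N$ norm. If $k<l$, then $\sigma(\xi,\eta)-\sigma(0,\eta)$ becomes $O(2^{k-l})$. After multiplication by a smooth cutoff to the region, these symbols have rapidly decaying kernels. Hence, with $c=\min(1,\alpha)$,
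\[
\Pi(f_k,g_l)=O\big(2^{-c|k-l|}\M f_k\,\M g_l\big)+
\begin{cases}f^\flat_k\,g_l,&k\ge l,\\ f_k\,g^\flat_l,&k<l.\end{cases}
\]
The errors are summed by Cauchy--Schwarz and (F1). The main terms add up to $\pi(f^\flat,g)+fg^\flat-\pi(f,g^\flat)$, where $\pi(f,g):=\sum_{k\ge l}f_kg_l$. It remains to bound $\pi$.

For an interval $Z\subset\Z$ write $f_Z:=\sum_{k\in Z}f_k$, and similarly $g_Z$. These sums telescope, so $|f_Z|\lesssim\M f$ and $|g_Z|\lesssim\M g$. Divide $\Z$ into the three intervals
\[
Z_\pm:=\{k:\pm(\alpha-1)k>\alpha+2\},\qquad Z_0:=\Z\setminus(Z_+\cup Z_-).
\]
Since $Z_0$ is finite, the pairs $(k,l)$ outside $Z_-^2\cup Z_+^2$ contribute a bounded number of products $f_Zg_{Z'}$. The pairs in $Z_-^2$ and in $Z_+^2$ contribute, respectively,
\[
\sum_{k\in Z_-}f_k\,g_{Z_-\cap(-\infty,k]}\qquad\text{and}\qquad
f_{Z_+}g_{Z_+}-\sum_{l\in Z_+}f_{Z_+\cap(-\infty,l)}\,g_l .
\]
The $k$th term of the first sum has spectrum in $\{|\xi|\approx2^k\}$. The $l$th term of the second has spectrum in $\{|\xi|\approx2^{\alpha l}\}$. By (F2), the two sums have $L^r$ norms at most $C\|(f_k)\|_{p,2}\|\M g\|_q$ and $C\|\M f\|_p\|(g_l)\|_{q,2}$, and (F1) concludes the proof.
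\end{proof}

\section{The analysis of the non-singular term and the proof of Theorem \ref{main1}}

For the remaining scales we use a decomposition around the zero of $1+\gamma'$, as in \cite{LX16} and \cite[\S7]{GL25}.

\begin{proposition}\label{single}
If $|j|<j_0$ and $1<p,q<\infty$, then $\|T_j^+(f,g)\|_r\lesssim\|f\|_p\|g\|_q$.
\end{proposition}

\begin{proof}
For $r\ge1$ use the inequalities of Minkowski and H\"older. Let $r<1$. On each of the intervals $\pm[2^{j-1},2^{j+1}]$ we have $|\gamma''|\approx1$. So $|1+\gamma'(t)|\gtrsim|t-t_0|$, where $t_0$ minimizes $|1+\gamma'|$ on that interval. Decomposing dyadically around $t_0$ gives intervals $J$, boundedly many for each $n\ge0$, with $|J|\lesssim2^{-n}$ and $|1+\gamma'|\gtrsim2^{-n}$ on $J$.

Let $T_J(f,g)(x):=\int_Jf(x-t)g(x+\gamma(t))\,dt$. If $|I|=2^{-n}$, then Cauchy--Schwarz and \eqref{jac} give
\[
\int_I|T_J(f,g)|^{1/2}\lesssim\|f\|_{L^1(I-J)}^{1/2}\|g\|_{L^1(I+\gamma(J))}^{1/2}.
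\]
As $I$ runs through a partition of $\R$, the intervals on the right have bounded overlap. Hence $\|T_J(f,g)\|_{1/2}\lesssim\|f\|_1\|g\|_1$. On the other hand, $T_J$ has norm $O(2^{-n})$ when $r=1$. By (F3) its norm at $(p,q)$ is $O(2^{-(2-1/r)n})$. The $r$th powers of these bounds are summable in $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
For $1<p,q<\infty$, combine \eqref{dec}, Theorems \ref{stat} and \ref{smooth}, and Proposition \ref{single}.

For $p=\infty$ and $a\neq0$ we use duality, as in \cite[\S2.5]{Lie26}. The substitution $(x,t)\mapsto(x-t,-t)$ gives $\int T_j(f,g)h=-\int f\,\widetilde T_j(h,g)$. Here $\widetilde T_j$ is associated with the curve $\gamma(-t)-t=-(1+a)t\pm bt^\alpha$, whose linear coefficient is not $-1$. The $L^{q'}\times L^q\to L^1$ bound for $\sum_j\widetilde T_j$, just proved, gives the claim.
\end{proof}

\section{The bilinear maximal function: Proof of Theorem \ref{main2}}

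Now $\rho=\phi$. Suppose first that $p,q<\infty$. By approximation and Fatou's lemma we may assume that $f,g$ are non-negative Schwartz functions. By \eqref{dec},
\[
M_{a,b}^\alpha(f,g)\lesssim\sum_{|j|<j_0}T_j^+(f,g)+\sum_{m\ge1}S_m(f,g)+\sup_{|j|\ge j_0}|R_j(f,g)| .
\]
Proposition \ref{single} and Theorem \ref{stat} bound the two sums. By Lemma \ref{schwartz}, the inverse Fourier transforms satisfy $|\check\mu_j(t,y)|\lesssim(1+|t|)^{-2}(1+|y|)^{-2}$. Therefore
\begin{align*}
|R_j(f,g)(x)|&=\Big|\iint\check\mu_j(t,y)\,f(x-2^jt)\,g(x+a2^jt-2^{\alpha j}y)\,dy\,dt\Big|\\
&\lesssim\int f(x-2^jt)\,\M g(x+a2^jt)\,\frac{dt}{(1+|t|)^2}\lesssim M^\alpha_{a,0}(f,\M g)(x),
\end{align*}
and Theorem \ref{Lacey} applies.

If $q=\infty$, use $M_{a,b}^\alpha(f,g)\le\|g\|_\infty\M f$. If $p=\infty$, use $T_j^+(1,g)\lesssim\M g$ for $|j|\ge j_0$, which follows from \eqref{sizes}, and Minkowski's inequality for $|j|<j_0$. \qed

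\section{Epilogue: the excluded end-points}\label{epilogue}

This section is not used above. It shows that Theorems \ref{main1} and \ref{main2} contain every true case with $b\neq0$, $p,q\ge1$ and $r>\frac23$.

\begin{proposition}
Let $a\ne-1$, $b\ne0$ and $\alpha\in(0,\infty)\setminus\{1\}$. Then \eqref{Hbound} fails\footnote{The value $q=\infty$ is also listed in the ranges stated in \cite{Lie18} and \cite[Theorem 1.2]{Lie26}. The example below applies to $\alpha=2$ as well.} if $q=\infty$, and also if $p=\infty$ and $a=0$. Both \eqref{Hbound} and \eqref{Mbound} fail if $p=1$ or $q=1$.
\end{proposition}

\begin{proof}
In each case we assume the bound and pass to a limit using Fatou's lemma.

\step{The case $q=\infty$.}
For $F\in C_c^\infty(\R)$ and $G\in C_c^\infty(0,\infty)$, take $f=F(\cdot/R)$ and $g=G(\cdot/(bR^\alpha))$. As $R^{1-\alpha}\to0$,
\[
H^\alpha_{a,b}(f,g)(Rx)=\int F(x-t)\,G\Big(t^\alpha+R^{1-\alpha}\,\frac{x+at}b\Big)\frac{dt}t
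\longrightarrow\int F(x-t)\,G(t^\alpha)\frac{dt}t .
\]
So convolution with $G(t^\alpha)/t$ has norm $O(\|G\|_\infty)$ on $L^p$, and its multiplier obeys the same bound. Choose $G(t^\alpha)=e^{it}\chi(t)$ for $t>0$, with $\chi$ smooth and $\one_{[2,N]}\le\chi\le\one_{[1,N+1]}$. The multiplier at $\xi=1$ is then $\log N+O(1)$, a contradiction.

\step{The case $p=\infty$, $a=0$.}
Take $f=F(\cdot/R)$ and $g=G(\cdot/R)$ with $F,G\in C_c^\infty(\R)$, and let $R^{\alpha-1}\to0$. The limit is $G(x)\,\mathrm{p.v.}\int F(x-t)\,dt/t$. With $F=\chi$ as above, the last integral has size $\log N+O(1)$ for $|x|\le\frac12$.

\step{The case $p=1$.}
Letting $f$ tend to the Dirac mass at $0$ gives, for either operator, $\|g(x+\gamma(x))/x\|_r\lesssim\|g\|_q$. The map $x\mapsto x+\gamma(x)$ is bi-Lipschitz on an interval $J$ of the form $(0,c)$ or $(C,\infty)$. Hence $\|G/x\|_{L^r(J)}\lesssim\|G\|_{L^q(J)}$ for all $G$. Since $\frac1r=1+\frac1q$, this forces $1/x\in L^1(J)$, which is false.

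\step{The case $q=1$.}
Let $f\in C_c^\infty(\R)$, and let $g$ tend to the Dirac mass at $0$. For almost every $x$, the limit of $H^\alpha_{a,b}(f,g)(x)$ is
\[
\sum_{\gamma(t)=-x}\frac{f(x-t)}{t\,|\gamma'(t)|},
\]
a sum of at most four terms. Replace $f$ by $e^{i\xi\cdot}f$ and average the $r$th power of the sum over $\xi\in\R$. The mean is at least a constant times the $r$th power of the largest term, so each term has $L^r$ norm $O(\|f\|_p)$. For $M^\alpha_{a,b}$ the same conclusion holds by positivity. On the branch $t(x)>0$ where $t^{\alpha-1}$ is large, $|t\gamma'(t)|\approx|x|$ and $x\mapsto x-t(x)$ is bi-Lipschitz. We reach the same contradiction as for $p=1$.
\end{proof}

\end{document}
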